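\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks[4]

\title[Newtonian limit for the relativistic Boltzmann equation]{A Short Proof of Global Well-posedness and the Newtonian Limit for the Relativistic Boltzmann Equation on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Ouyang, Wang and Xiao constructed global solutions of the relativistic Boltzmann equation near equilibrium on $\T^3$, with bounds uniform in the speed of light $\fc$, and proved their global-in-time Newtonian limit in $L^1_pL^\infty_x$ and in $L^\infty_{x,p}$. We give short proofs of all three theorems. When velocity replaces momentum as the independent variable, the linearized relativistic semigroup converges in operator norm to the Newtonian one, and so inherits its exponential decay. No relativistic coercivity estimate, macroscopic estimate or explicit integral kernel is needed. In $L^\infty_{x,p}$ the argument also improves the convergence rate from $\fc^{-k+\delta}$ to $\fc^{-k}e^{-\lambda t}$, where $\fc^{-k}$, $0<k\le2$, is the size of the initial error.
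\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The relativistic Boltzmann equation}

The density $F(t,x,p)\ge0$ of a gas of relativistic hard balls with unit rest mass, position $x\in\T^3$ and momentum $p\in\R^3$ solves
\begin{equation}\label{RB}
\partial_tF+\hat p\cdot\nabla_xF=Q_\fc(F,F),\qquad F|_{t=0}=F_{0,\fc}.
\end{equation}
Here $\fc\ge1$ is the speed of light. With $p^0=\sqrt{\fc^2+|p|^2}$, the Lorentz factor, the velocity and the kinetic energy are
\[
\gamma_p=\sqrt{1+\fc^{-2}|p|^2},\qquad \hat p=\frac{p}{\gamma_p},\qquad E(p)=\fc p^0-\fc^2=\frac{|p|^2}{1+\gamma_p}.
\]
For a colliding pair $(p,q)$ put
\[
P=p+q,\qquad g=\sqrt{|p-q|^2-\fc^{-2}(E(p)-E(q))^2},\qquad \theta=\sqrt{1+\frac{g^2}{4\fc^2}}.
\]
Thus $g$ is the relative momentum and $4\fc^2\theta^2$ is the usual invariant $\mathfrak s$. We take the cross-section equal to $1$ and use the center of momentum form of the collision operator \cite{Groot,Strain1}:
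\begin{gather}
Q_\fc(F,G)=\int_{\R^3}\int_{\Sp}v_\fc\,\big[F(p')G(q')-F(p)G(q)\big]\,d\omega\,dq,\nonumber\\
v_\fc=\frac{g\theta}{2\gamma_p\gamma_q}=\frac12\sqrt{|\hat p-\hat q|^2-\fc^{-2}|\hat p\times\hat q|^2},\label{moller}\\
p'=\frac P2+\frac g2\Big(\omega+\frac{(P\cdot\omega)P}{2\fc^2\theta(2\theta+\gamma_p+\gamma_q)}\Big),\qquad q'=P-p'.\label{post}
\end{gather}
The outgoing energies are
\begin{equation}\label{energy}
E(p')=\frac{E(p)+E(q)}2+\frac{g}{4\theta}P\cdot\omega,\qquad E(q')=E(p)+E(q)-E(p').
\end{equation}

For $p\ne q$ these formulas are smooth in $(\fc^{-2},p,q,\omega)$ up to $\fc^{-2}=0$, and we allow $\fc\in[1,\infty]$. At $\fc=\infty$ one has $\hat p=p$, $E=|p|^2/2$, $v_\infty=|p-q|/2$, and the outgoing momenta are
\[
\bar p'=\tfrac12(P+|p-q|\omega),\qquad \bar q'=\tfrac12(P-|p-q|\omega).
\]
Then \eqref{RB} is the Newtonian hard-sphere equation, whose kernel is $|\omega\cdot(p-q)|$ when collisions are parametrized by reflections.

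The Maxwellian of unit mass is
\[
J_\fc=Z_\fc^{-1}e^{-E},\qquad Z_\fc=\int_{\R^3}e^{-E}dp,
\]
so that $J_\infty=\mu:=(2\pi)^{-3/2}e^{-|p|^2/2}$. We write solutions and data as
\[
F_\fc=J_\fc+\sqrt{J_\fc}\,f_\fc,\qquad F_{0,\fc}=J_\fc+\sqrt{J_\fc}\,f_{0,\fc}.
\]

\subsection{A brief history of the problem}

Global solutions near equilibrium on the torus are due to Ukai \cite{Ukai} in the Newtonian case and to Glassey and Strauss \cite{GS} for fixed finite $\fc$. Calogero \cite{Calogero} proved the Newtonian limit for short times, and Strain \cite{Strain} proved it near vacuum on every bounded time interval.

Wang and Xiao \cite{WX1,WX2} obtained uniform bounds on the explicit kernel of the linearized relativistic operator. They showed that it converges to the Newtonian kernel and deduced a uniform coercivity estimate. Cao, Ouyang, Wang and Xiao \cite{COWX} combined these results with the test function method of \cite{EGKM} and an $L^2$--$L^\infty$ argument to prove the theorems that we reprove here. More recent work with $\fc$ as a parameter concerns fluid limits \cite{LZ,WXZ}. In particular, Li and Zhong \cite{LZ} use spectral analysis in the whole space, for data with Sobolev regularity in $x$.

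\subsection{Main results}

Let $\jp p=(1+|p|^2)^{1/2}$ and $w_\beta=\jp p^\beta$.

\begin{Theorem}[Global existence]\label{thm1}
Let $\beta>3$. There are constants $\fc_0\ge1$ and $\varepsilon_0,C_0,\lambda_0>0$, depending only on $\beta$, with the following property. Let $\fc\in[\fc_0,\infty]$, $F_{0,\fc}\ge0$, $\|w_\beta f_{0,\fc}\|_{L^\infty}\le\varepsilon_0$ and
\begin{equation}\label{cons}
\int_{\T^3}\int_{\R^3}(F_{0,\fc}-J_\fc)\,(1,p,E(p))\,dp\,dx=0.
\end{equation}
Then \eqref{RB} has a global mild solution $F_\fc\ge0$. It conserves mass, momentum and energy, and
\[
\|w_\beta f_\fc(t)\|_{L^\infty}\le C_0e^{-\lambda_0t}\|w_\beta f_{0,\fc}\|_{L^\infty},\qquad t\ge0.
\]
It is unique among mild solutions for which $\|w_\beta f_\fc(t)\|_{L^\infty}$ is locally bounded in $t$.
\end{Theorem}

The next two theorems require decay but no smallness. In them $F,f,F_0,f_0$ refer to $\fc=\infty$. For $z=(y,h)\in\R^3\times\R^3$ let $\tau_zG(x,p)=G(x+y,p+h)$.

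\begin{Theorem}[Newtonian limit in $L^1_pL^\infty_x$]\label{thm2}
Let $A,\sigma>0$ and $k\in(0,2]$. Let $F_\fc$, with $1\le\fc<\infty$, and $F$ be global mild solutions such that
\begin{gather*}
\|f_\fc(t)\|_{L^\infty}+\|f(t)\|_{L^\infty}\le Ae^{-\sigma t},\qquad \|F_{0,\fc}-F_0\|_{L^1_pL^\infty_x}\le A\fc^{-k},\\
\|\tau_{(h,0)}F_0-F_0\|_{L^1_pL^\infty_x}+\|\tau_{(0,h)}F_0-F_0\|_{L^1_pL^\infty_x}\le A|h|\quad\text{for }|h|<1.
\end{gather*}
Then for $\delta\in(0,k)$, $0<\alpha_0<\frac12$ and $\beta_0>1$,
\[
\|F_\fc(t)-F(t)\|_{L^1_pL^\infty_x}\le
\begin{cases}
C_\delta\,\fc^{-k+\delta},&0\le t\le(\log\fc)^{\alpha_0},\\
Ce^{-\sigma(\log\fc)^{\alpha_0}},&t\ge(\log\fc)^{\alpha_0},\\
C\fc^{-2},&t\ge(\log\fc)^{\beta_0},
\end{cases}
\]
with constants independent of $\fc$.
\end{Theorem}

\begin{Theorem}[Newtonian limit in $L^\infty_{x,p}$]\label{thm3}
Let $\beta>8$ and $A,\sigma>0$. Let $F_\fc\ge0$, with $1\le\fc<\infty$, and $F\ge0$ be global mild solutions such that
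\begin{gather*}
\|w_\beta f_\fc(t)\|_{L^\infty}+\|w_\beta f(t)\|_{L^\infty}\le Ae^{-\sigma t},\\
\|w_{\beta-2}\nabla_xf_0\|_{L^\infty}+\|w_{\beta-2}\nabla_pf_0\|_{L^\infty}\le A.
\end{gather*}
There are $C,\lambda>0$, depending only on $\beta,A,\sigma$, such that for all $t\ge0$
\[
\|w_{\beta-6}(f_\fc-f)(t)\|_{L^\infty}\le Ce^{-\lambda t}\big(\|w_{\beta-6}(f_{0,\fc}-f_0)\|_{L^\infty}+\fc^{-2}\big).
\]
\end{Theorem}

\begin{remark}
These statements contain the three theorems of \cite{COWX}, where global existence is proved for $\beta>4$ and large $\fc$. For an initial error $O(\fc^{-k})$, $0<k\le2$, Theorem \ref{thm3} gives $C\fc^{-k}e^{-\lambda t}$, whereas \cite{COWX} gives $C_\delta\fc^{-k+\delta}$. Our constants $\fc_0$ and $\lambda_0$ come from compactness arguments and are not explicit.
\end{remark}

\subsection{Key points of the proof}

$\bullet$ {\it Velocity as the independent variable.} The flows of $\hat p\cdot\nabla_x$ and $p\cdot\nabla_x$ are not close in operator norm, however large $\fc$ is. In the variable $u=\hat p$ they coincide. The collision operators remain close in this variable, because the image of a density under a local diffeomorphism depends continuously on the diffeomorphism. Hence the full semigroups are close in norm, and a contraction at one time for $\fc=\infty$ persists for large $\fc$. The idea of perturbing from $\fc=\infty$ is that of \cite{WX1,WX2}, where it is applied to the collision operator alone. The decay at $\fc=\infty$ is classical, and we include its proof by the method of Vidav \cite{Vidav} and Ukai \cite{Ukai}.

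$\bullet$ {\it One bound for the gain term.} By \eqref{energy} the outgoing energy is uniformly distributed on an interval. With radial weights, the angular integral is therefore a one-dimensional integral. This gives the uniform bounds on both the linear and the nonlinear terms. It is a relativistic version of Carleman's estimate for radial functions \cite{Carleman}; see \cite{DW} for a related Newtonian bound.

$\bullet$ {\it Stability and Galilean invariance.} The difference of two decaying solutions tends to zero, so its moments can be integrated from $t=\infty$. This gives a stability estimate with no orthogonality condition on the source. We apply it once to a Galilean transform of $f$, to bound $\nabla_{x,p}f$, and once to $f_\fc-f$. The splitting at a large time in its proof is taken from \cite{COWX}. In $L^1_pL^\infty_x$ we follow the scheme of \cite{Calogero,Strain,COWX}, which uses a modulus of continuity, a logarithmic cutoff and Gr\"onwall's inequality.

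Apart from the collision formulas above, the only facts of kinetic theory that we quote are the collision symmetry \eqref{sym} and the Newtonian linearized $H$-theorem \eqref{H}.

\subsection{Organization of the paper}

Section \ref{s2} contains the collision estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\subsection{Notations}

The constants $C$, and those implicit in $\lesssim$ and $\cong$, are independent of $\fc$. We write
\[
\|f\|_\ell=\|w_\ell f\|_{L^\infty_{x,p}},\qquad \tn f_{\ell,\lambda}=\sup_{t\ge0}e^{\lambda t}\|f(t)\|_\ell,\qquad \|G\|_*=\int_{\R^3}\|G(\cdot,p)\|_{L^\infty_x}dp.
\]
Let $X_\ell$ be the space with norm $\|\cdot\|_\ell$, and let $m_\fc=\sqrt{J_\fc}$. An equation $(\partial_t+\hat p\cdot\nabla_x)f=r$ is understood in the mild sense, that is, integrated along almost every characteristic. Time integrals are taken pointwise in $(x,p)$, and $*$ denotes convolution over $[0,t]$.

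\section{Preliminaries}\label{s2}

\subsection{Collision geometry}

We use the standard fact \cite{Groot,Strain1} that the integral
\begin{equation}\label{sym}
\iiint v_\fc\,\Psi(p,q,p',q')\,d\omega\,dq\,dp,\qquad \Psi\ge0,
\end{equation}
is unchanged if the arguments of $\Psi$ are replaced by $(p',q',p,q)$ or by $(q,p,q',p')$. In particular, the collision integrals respect equality almost everywhere. Note also that $\omega\mapsto-\omega$ exchanges $p'$ and $q'$.

\begin{Lemma}\label{kin}
For $\fc\in[1,\infty]$,
\begin{gather}
|p|\le|p'|+|q'|,\qquad \theta^2\le\gamma_p\gamma_q,\qquad v_\fc\le v_\infty,\label{k1}\\
\gamma_q^{-1}|\hat p-\hat q|\le2v_\fc\le|\hat p-\hat q|,\label{k2}\\
|\hat p-p|+|v_\fc-v_\infty|+|p'-\bar p'|+|q'-\bar q'|\lesssim\fc^{-2}(|p|+|q|)^3.\label{k3}
\end{gather}
\end{Lemma}

\begin{proof}
As a function of $|p|$, the energy is convex, strictly increasing and zero at the origin. Hence $E(|p|)\le E(|p'|)+E(|q'|)\le E(|p'|+|q'|)$, which is the first inequality. By Cauchy--Schwarz, $2\theta^2=\gamma_p\gamma_q+1-\fc^{-2}p\cdot q\le2\gamma_p\gamma_q$. Together with $g\le|p-q|$ this gives $v_\fc\le v_\infty$. The bounds \eqref{k2} follow from \eqref{moller}, $|\hat p\times\hat q|\le|\hat p-\hat q||\hat q|$ and $1-\fc^{-2}|\hat q|^2=\gamma_q^{-2}$.

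Put $\rho=|p|+|q|$. Since $\nabla E=\hat p$, we have $|E(p)-E(q)|\le\rho|p-q|$, and so $0\le|p-q|-g\le\fc^{-2}\rho^3$. Also $0\le1-\gamma_p^{-1}\le\fc^{-2}|p|^2$. Now \eqref{k3} follows from \eqref{post} and $g/(2\gamma_p\gamma_q)\le v_\fc\le v_\infty$.
\end{proof}

\subsection{The Maxwellian and the collision frequency}

Let $\nu_\fc(p)=4\pi\int v_\fc J_\fc(q)\,dq$.

\begin{Lemma}\label{max}
For $\fc\in[1,\infty]$,
\[
m_\fc\cong e^{-E/2}\lesssim e^{-|p|/2},\qquad |m_\fc-m_\infty|\lesssim\fc^{-2}e^{-|p|/4},\qquad \nu_0\jp{\hat p}\le\nu_\fc(p)\lesssim\jp{\hat p},
\]
where $\nu_0>0$ is an absolute constant.
\end{Lemma}

\begin{proof}
The mass shell relation reads
\begin{equation}\label{shell}
|p|^2=2E+\fc^{-2}E^2.
\end{equation}
It gives $|p|-1\le E\le|p|^2/2$ and $0\le e^{-aE}-e^{-a|p|^2/2}\le a\fc^{-2}E^2e^{-aE}$ for $a>0$. Taking $a=1$ we get $Z_\fc\cong1$ and $Z_\fc-Z_\infty=O(\fc^{-2})$. Taking $a=\frac12$ we then get the bounds on $m_\fc$.

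The upper bound on $\nu_\fc$ follows from \eqref{k2}. For the lower bound, \eqref{k2} and the symmetry $q\mapsto-q$ give
\[
\nu_\fc(p)\gtrsim\int_{|q|\le1}\big(|\hat p-\hat q|+|\hat p+\hat q|\big)dq\ge\int_{|q|\le1}\big(|\hat p|+|\hat q|\big)dq\gtrsim\jp{\hat p}.\qedhere
\]
\end{proof}

\subsection{Estimates on the collision operators}

It is convenient to treat the Maxwellian as a third argument. For $m=m(p)$ define $B_\fc=B_\fc^+-B_\fc^-$ by
\[
B_\fc(m;f_1,f_2)=\iint v_\fc\,m(q)\big[f_1(p')f_2(q')-f_1(p)f_2(q)\big]d\omega\,dq,
\]
and put
\[
N_\fc(m;f)=B_\fc(m;m,f)+B_\fc(m;f,m)+B_\fc(m;f,f).
\]
Let $\Gamma_\fc=\Gamma_\fc^+-\Gamma_\fc^-$, where $\Gamma_\fc^\pm=B_\fc^\pm(m_\fc;\cdot,\cdot)$. Since $m_\fc(p')m_\fc(q')=m_\fc(p)m_\fc(q)$, equation \eqref{RB} becomes
\begin{equation}\label{pert}
(\partial_t+\hat p\cdot\nabla_x)f=N_\fc(m_\fc;f)=\Gamma_\fc(m_\fc+f,m_\fc+f)=-L_\fc f+\Gamma_\fc(f,f),
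\end{equation}
where
\begin{equation}\label{K}
L_\fc=\nu_\fc-K_\fc,\qquad K_\fc f=2\Gamma_\fc^+(f,m_\fc)-\Gamma_\fc^-(m_\fc,f).
\end{equation}

\begin{Lemma}\label{gain}
For $\ell>2$ and $\fc\in[1,\infty]$,
\begin{align*}
|B_\fc^+(m;f_1,f_2)|&\lesssim\jp p^{-\ell-1}\|m\|_5\|f_1\|_\ell\|f_2\|_\ell,\\
|B_\fc^-(m;f_1,f_2)|&\lesssim\jp{\hat p}\,|f_1|\,\|m\|_5\|f_2\|_0.
\end{align*}
\end{Lemma}

\begin{proof}
The second bound follows from \eqref{k2}. For the first, \eqref{k1} gives
\[
\jp{p'}^{-\ell}\jp{q'}^{-\ell}\lesssim\jp p^{-\ell}\big(\jp{p'}^{-\ell}+\jp{q'}^{-\ell}\big),
\]
and the last two terms have the same integral in $\omega$. For $b\ne0$ one has
\[
\int_{\Sp}\psi(a+b\cdot\omega)\,d\omega=\frac{2\pi}{|b|}\int_{a-|b|}^{a+|b|}\psi(s)\,ds.
\]
We apply this to \eqref{energy}, regarding $\jp{p'}^{-\ell}$ as a function of $E(p')$. With $r=|p'|$ we have $dE\le r\,dr$. Hence, for $q\ne\pm p$,
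\[
v_\fc\int_{\Sp}\jp{p'}^{-\ell}d\omega\le\frac{g\theta}{2\gamma_p\gamma_q}\cdot\frac{8\pi\theta}{g|P|}\int_0^\infty\jp r^{-\ell}r\,dr\le\frac{4\pi}{(\ell-2)|p+q|},
\]
where we used $\theta^2\le\gamma_p\gamma_q$. Finally, $\int\jp q^{-5}|p+q|^{-1}dq\lesssim\jp p^{-1}$.
\end{proof}

For $\ell>2$ it follows that
\begin{equation}\label{KG}
\|K_\fc f\|_{\ell+1}\lesssim\|f\|_\ell,\qquad \|\nu_\fc^{-1}\Gamma_\fc(f_1,f_2)\|_\ell\lesssim\|f_1\|_\ell\|f_2\|_\ell.
\end{equation}
If $\ell\ge5$ and $m,\bar m,f$ range over a bounded subset of $X_\ell$, trilinearity also gives
\begin{equation}\label{Nm}
\|N_\fc(m;f)-N_\fc(\bar m;f)\|_{\ell-1}\lesssim\|m-\bar m\|_\ell\|f\|_\ell.
\end{equation}

\subsection{Collision invariants}

Let $\mathcal N_\fc$ be the span of $m_\fc$, $p_im_\fc$ $(i=1,2,3)$ and $Em_\fc$. Let $\Pi_\fc$ be the orthogonal projection of $L^2(\T^3\times\R^3)$ onto this five-dimensional space of functions independent of $x$. Condition \eqref{cons} says that $\Pi_\fc f_{0,\fc}=0$. By \eqref{sym} and the conservation laws in a collision,
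\begin{equation}\label{inv}
\Pi_\fc\Gamma_\fc(f,f)=0,\qquad \Pi_\fc L_\fc=L_\fc\Pi_\fc=0.
\end{equation}
The Gram matrix of the five functions is invertible and continuous in $\fc\in[1,\infty]$. So the Gram--Schmidt process gives an orthonormal basis $e_i^\fc$ with
\begin{equation}\label{basis}
|e_i^\fc|\lesssim e^{-|p|/4},\qquad e_i^\fc\to e_i^\infty\ \text{ locally uniformly as }\fc\to\infty.
\end{equation}
In particular $\|\Pi_\fc r\|_\ell\lesssim\|\nu_\fc^{-1}r\|_0$. The linearized $H$-theorem \cite[Chapter 7]{CIP} states that, if $\jp p^{1/2}\phi\in L^2(\R^3)$, then
\begin{equation}\label{H}
\int_{\R^3}\bar\phi\,L_\infty\phi\,dp\ge0,\quad\text{with equality only if }\phi\in\mathcal N_\infty.
\end{equation}

\section{Global existence for the relativistic Boltzmann equation}\label{s3}

\subsection{The linear operators in the velocity variable}

Fix $\ell>2$. On $X_\ell$ let
\[
U_\fc(t)f(x,p)=e^{-\nu_\fc(p)t}f(x-t\hat p,p).
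\]
Since $K_\fc$ is bounded, $(\partial_t+\hat p\cdot\nabla_x+L_\fc)f=0$ has a unique locally bounded solution $S_\fc(t)f_0$ in $X_\ell$ for each initial value $f_0\in X_\ell$. It is given by the series
\begin{equation}\label{dyson}
S_\fc=U_\fc+U_\fc*K_\fc U_\fc+U_\fc*K_\fc U_\fc*K_\fc U_\fc+\cdots,
\end{equation}
in which the term with $n$ factors $K_\fc$ has norm at most $(Ct)^n/n!$. By \eqref{inv}, $S_\fc\Pi_\fc=\Pi_\fc S_\fc=\Pi_\fc$. Hence $S_\fc(t)-\Pi_\fc$ has the semigroup property.

The map $p\mapsto u=\hat p$ is a diffeomorphism of $\R^3$ onto $\{|u|<\fc\}$. Let $Y=L^\infty(\T^3_x\times\R^3_u)$, and define $V_\fc:X_\ell\to Y$ and $V_\fc':Y\to X_\ell$ by
\[
V_\fc f(x,u)=\begin{cases}w_\ell(p)f(x,p),&u=\hat p,\\0,&|u|\ge\fc,\end{cases}\qquad V_\fc'\psi(x,p)=\frac{\psi(x,\hat p)}{w_\ell(p)}.
\]
Both have norm one, and $V_\fc'V_\fc=I$. So the map $\mathbf A_\fc\mapsto\wt{\mathbf A}_\fc:=V_\fc\mathbf A_\fc V_\fc'$ preserves products and norms of operators.

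The following lemma is an elementary case of the results of \cite{ABP}. We write $\Phi_\#a$ for the image of the measure $a(q)\,dq$ under $\Phi$.

\begin{Lemma}\label{push}
Let $\Phi_n,\Phi:\R^3\to\R^3$ be continuous. Suppose that almost every point has a neighborhood on which $\Phi_n\to\Phi$ in $C^1$ and $\det\nabla\Phi\ne0$. If $a_n\to a$ in $L^1(\R^3)$, then $\Phi_\#a$ is absolutely continuous and $(\Phi_n)_\#a_n\to\Phi_\#a$ in total variation.
\end{Lemma}

\begin{proof}
Taking images does not increase total variation. By density and a partition of unity, we may therefore assume that $a_n=a\in C_c(O)$, where $O$ is a small ball about one of the points in the hypothesis. By the inverse function theorem, $\Phi$ and all $\Phi_n$ with $n$ large are then uniformly bi-Lipschitz diffeomorphisms on $O$. The image measures have densities $(a/|\det\nabla\Phi_n|)\circ\Phi_n^{-1}$, extended by zero. These are uniformly bounded and supported in a fixed ball. They converge pointwise to the density of $\Phi_\#a$: a point $u\in\Phi(O)$ lies in $\Phi_n(O)$ for large $n$, with $\Phi_n^{-1}(u)\to\Phi^{-1}(u)$, and any other point lies outside $\Phi_n(\operatorname{supp}a)$ for large $n$. Dominated convergence concludes the proof.
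\end{proof}

\begin{Lemma}\label{conv}
For every $t>0$, as $\fc\to\infty$,
\[
\wt S_\fc(t)\to\wt S_\infty(t)\quad\text{and}\quad\wt\Pi_\fc\to\wt\Pi_\infty
\]
in the operator norm of $Y$. Moreover, $\wt K_\infty$ is a norm limit of finite sums of operators
\begin{equation}\label{rank}
\psi\mapsto a(u)\int b(u')\psi(x,u')\,du',\qquad a,b\in C_c^\infty(\R^3).
\end{equation}
\end{Lemma}

\begin{proof}
For $|u|<\fc$ let $p=u/\sqrt{1-\fc^{-2}|u|^2}$ be the corresponding momentum. Then $|p|\ge|u|$, and $p\to u$ locally uniformly as $\fc\to\infty$.

\smallskip
\noindent{\it Step 1. Transport.} We have
\[
\wt U_\fc(t)\psi(x,u)=\mathbf 1_{|u|<\fc}\,e^{-\nu_\fc(p)t}\,\psi(x-tu,u).
\]
The translation does not depend on $\fc$. By \eqref{k3} and Lemma \ref{max}, the factor in front converges locally uniformly and is at most $e^{-\nu_0\jp ut}$. Hence $\wt U_\fc(t)\to\wt U_\infty(t)$ in norm for $t>0$.

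\smallskip
\noindent{\it Step 2. Collisions.} By \eqref{K}, $\wt K_\fc\psi(x,u)$ is the integral of $\psi(x,\cdot)$ against a signed measure $\kappa_\fc(u)$. It vanishes for $|u|\ge\fc$, and otherwise
\begin{equation}\label{kappa}
\int\psi\,d\kappa_\fc(u)=w_\ell(p)\iint v_\fc\,m_\fc(q)\Big[\frac{2m_\fc(q')}{w_\ell(p')}\psi(\widehat{p'})-\frac{m_\fc(p)}{w_\ell(q)}\psi(\hat q)\Big]dq\,d\omega.
\end{equation}
Lemma \ref{gain} bounds its total variation:
\begin{equation}\label{tail}
\|\kappa_\fc(u)\|_{TV}\lesssim\jp u^{-1}.
\end{equation}

Let $u_n\to u$ and $\fc_n\to\infty$, where $\fc_n=\infty$ is allowed, and fix $\omega$. By \eqref{post}, the maps $q\mapsto\widehat{p'}$ converge in $C^1$, locally on $\{q\ne u\}$, to
\[
\Phi(q)=\frac{u+q+|q-u|\omega}2,\qquad \det\nabla\Phi=\frac18\Big(1+\omega\cdot\frac{q-u}{|q-u|}\Big).
\]
The determinant vanishes only on a half-line. The maps $q\mapsto\hat q$ converge locally in $C^1$ to the identity. The coefficients of $\psi(\widehat{p'})$ and $\psi(\hat q)$ in \eqref{kappa} converge pointwise and are bounded by $C_u\jp qe^{-|q|/2}$. Lemma \ref{push}, followed by dominated convergence in $\omega$, shows that $\kappa_\infty(u)$ is absolutely continuous and
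\begin{equation}\label{kconv}
\|\kappa_{\fc_n}(u_n)-\kappa_\infty(u)\|_{TV}\to0.
\end{equation}

By \eqref{kconv}, $\kappa_\infty$ is continuous in $u$ and $\kappa_\fc\to\kappa_\infty$ uniformly on compact sets. By \eqref{tail} the convergence is uniform on $\R^3$. Thus $\wt K_\fc\to\wt K_\infty$ in norm. Moreover, $\kappa_\infty$ is a continuous $L^1$-valued function that vanishes at infinity. A partition of unity approximates it uniformly by finite sums $\sum a_j(u)b_j$ with $a_j,b_j\in C_c^\infty$, which proves the last assertion.

\smallskip
\noindent{\it Step 3. Conclusion.} Each term of the series \eqref{dyson} for $\wt S_\fc(t)$ is an integral of products $\wt U_\fc(t_0)\wt K_\fc\cdots\wt K_\fc\wt U_\fc(t_n)$ over $t_0+\dots+t_n=t$, $t_j>0$. Steps 1 and 2 and dominated convergence give $\wt S_\fc(t)\to\wt S_\infty(t)$. Finally,
\[
\wt\Pi_\fc\psi=\sum_iV_\fc e_i^\fc\iint\frac{e_i^\fc(q)}{w_\ell(q)}\psi(x,\hat q)\,dq\,dx.
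\]
By \eqref{basis} the functions $V_\fc e_i^\fc$ converge uniformly, and by Lemma \ref{push} the integrals converge uniformly for $\|\psi\|_Y\le1$.
\end{proof}

\subsection{Linear problem}

\begin{Proposition}\label{decay}
Let $\ell>2$. There are $\fc_0\ge1$ and $\lambda_0\in(0,\nu_0/2]$, depending only on $\ell$, such that
\[
\|S_\fc(t)-\Pi_\fc\|_{X_\ell\to X_\ell}\lesssim e^{-2\lambda_0t},\qquad t\ge0,\quad\fc\in[\fc_0,\infty].
\]
\end{Proposition}

\begin{proof}
In Steps 1 and 2 we take $\fc=\infty$, omit this index and use complex scalars.

\smallskip
\noindent{\it Step 1. Compactness.} By \eqref{dyson},
\[
S(T)=U(T)+(U*KU)(T)+\iint_{\substack{s,s'>0\\ s+s'<T}}U(s')\,KU(s)K\,S(T-s-s')\,ds\,ds'.
\]
The first two terms have total norm at most $(1+CT)e^{-\nu_0T}$. Fix $T$ such that this is at most $\frac12$.

We claim that the last term is compact, and we identify $X_\ell$ with $Y$ to prove it. Up to an error of arbitrarily small norm, we may restrict the integral to $s\ge\eta>0$ and replace each $K$ by a finite sum of operators \eqref{rank}. For two such operators, the product $KU(s)K$ becomes
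\[
\psi\mapsto a_1(u)\int(b_1a_2e^{-s\nu})(u')\,\rho(x-su')\,du',\qquad\rho(x)=\int b_2(u'')\psi(x,u'')\,du''.
\]
A translation of $x$ by $y$ amounts to a translation of $b_1a_2e^{-s\nu}$ by $y/s$, and $\nu=2\pi\int|\cdot-q|\mu(q)\,dq$ is Lipschitz. So for $\eta\le s\le T$ and bounded $\psi$, these functions are uniformly bounded, uniformly Lipschitz in $(x,u)$, and supported in a fixed compact set. These properties survive the application of $U(s')$, $s'\le T$, and the time integration. The claim follows from the Arzel\`a--Ascoli theorem.

\smallskip
\noindent{\it Step 2. Newtonian decay.} The operator $S(T)-\Pi$ is thus the sum of a compact operator and an operator of norm at most $\frac12$. By the Fredholm alternative, any point $\zeta$ of its spectrum with $|\zeta|\ge1$ is an eigenvalue. An eigenfunction $f_0$ satisfies $\Pi f_0=0$ and $S(T)f_0=\zeta f_0$.

Put $f(t)=S(t)f_0$. Since $\ell>2$, the function $\jp p^{1/2}f(t)$ is bounded in $L^2$ on $[0,T]$. Integration along characteristics gives
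\[
2\int_0^T\!\!\iint\bar f\,Lf\,dp\,dx\,dt=(1-|\zeta|^2)\|f_0\|_{L^2}^2\le0.
\]
By \eqref{H}, $f(t,x,\cdot)\in\mathcal N$ for almost every $(t,x)\in[0,T]\times\T^3$. Hence $Lf=0$ and $f=f_0(x-tp,p)$ there. If $\phi_\xi(p)$ is the Fourier coefficient of $f_0$ at frequency $\xi$, then $e^{-it\xi\cdot p}\phi_\xi(p)/\sqrt{\mu(p)}$ is a polynomial in $p$ for almost every $t\in[0,T]$. For $\xi\ne0$, comparing two such times forces $\phi_\xi=0$. So $f_0=\Pi f_0=0$, a contradiction.

The spectral radius of $S(T)-\Pi$ is therefore less than one. For some multiple $T_1$ of $T$ we get $\|S_\infty(T_1)-\Pi_\infty\|\le\frac14$.

\smallskip
\noindent{\it Step 3. Large $\fc$.} By Lemma \ref{conv}, for all sufficiently large $\fc$,
\[
\|S_\fc(T_1)-\Pi_\fc\|=\|\wt S_\fc(T_1)-\wt\Pi_\fc\|\le\tfrac12.
\]
The semigroup property and $\|S_\fc(t)\|\le e^{Ct}$ finish the proof.
\end{proof}

\begin{Lemma}\label{lin}
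Let $\ell>2$, $\fc\in[\fc_0,\infty]$, $0<\lambda\le\lambda_0$, $f_0\in X_\ell$ and $\tn{\nu_\fc^{-1}r}_{\ell,\lambda}<\infty$. The problem
\[
(\partial_t+\hat p\cdot\nabla_x+L_\fc)f=r,\qquad f(0)=f_0,
\]
has a unique solution that is locally bounded in $X_\ell$, and $\Pi_\fc f(t)=\Pi_\fc f_0+\int_0^t\Pi_\fc r\,ds$. If $\Pi_\fc f(t)\to0$ as $t\to\infty$, then
\begin{equation}\label{linest}
\tn f_{\ell,\lambda}\le C_\lambda\big(\|f_0\|_\ell+\tn{\nu_\fc^{-1}r}_{\ell,\lambda}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi=U_\fc*r$. Since $\int_0^t\nu_\fc e^{-(\nu_\fc-\lambda)s}ds\le2$, we have $\tn\varphi_{\ell,\lambda}\le2\tn{\nu_\fc^{-1}r}_{\ell,\lambda}$. The solution is $f=S_\fc f_0+\varphi+S_\fc*K_\fc\varphi$, so
\[
(I-\Pi_\fc)f=(S_\fc-\Pi_\fc)f_0+(I-\Pi_\fc)\varphi+(S_\fc-\Pi_\fc)*K_\fc\varphi.
\]
This part obeys \eqref{linest} by Proposition \ref{decay}. The formula for $\Pi_\fc f$ follows from \eqref{inv}. If $\Pi_\fc f(t)\to0$, it becomes $\Pi_\fc f(t)=-\int_t^\infty\Pi_\fc r\,ds$, and this part obeys \eqref{linest} as well.
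\end{proof}

\subsection{Local stability}

\begin{Lemma}\label{local}
Let $\ell>2$ and $\fc\in[1,\infty]$. Let $f_1$ solve \eqref{pert} with $m_\fc+f_1\ge0$, and let $f_2$ solve \eqref{pert} with a source $r$ added to the right side. If $\|f_i(t)\|_{\ell+1}\le A$ on $[0,T]$ for $i=1,2$, then $d=f_1-f_2$ satisfies
\[
\|d(t)\|_\ell\le e^{C(1+A)t}\Big(\|d(0)\|_\ell+\int_0^t\|r(s)\|_\ell\,ds\Big),\qquad0\le t\le T.
\]
\end{Lemma}

\begin{proof}
With $\phi_i=m_\fc+f_i$,
\[
\big(\partial_t+\hat p\cdot\nabla_x+\Gamma_\fc^-(1,\phi_1)\big)d=\Gamma_\fc^+(d,\phi_1+\phi_2)-\Gamma_\fc^-(\phi_2,d)-r.
\]
The coefficient $\Gamma_\fc^-(1,\phi_1)$ is nonnegative. By Lemma \ref{gain}, the right side has $X_\ell$ norm at most $C(1+A)\|d\|_\ell+\|r\|_\ell$. Integrate along characteristics and apply Gr\"onwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Take $\fc_0,\lambda_0$ from Proposition \ref{decay} with $\ell=\beta$, and write $\tn\cdot=\tn\cdot_{\beta,\lambda_0}$. Given $f$ with $\tn f<\infty$, let $\mathcal Tf$ be the solution in Lemma \ref{lin} with initial value $f_{0,\fc}$ and source $\Gamma_\fc(f,f)$. By \eqref{cons} and \eqref{inv}, $\Pi_\fc\mathcal Tf\equiv0$. Hence \eqref{linest} and \eqref{KG} give
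\[
\tn{\mathcal Tf}\le C_1\big(\|f_{0,\fc}\|_\beta+\tn f^2\big),\qquad \tn{\mathcal Tf_1-\mathcal Tf_2}\le C_1\big(\tn{f_1}+\tn{f_2}\big)\tn{f_1-f_2}.
\]
If $8C_1^2\varepsilon_0\le1$, then $\mathcal T$ is a contraction of the ball $\tn f\le2C_1\|f_{0,\fc}\|_\beta$. Its fixed point $f_\fc$ is a solution with the stated decay. The conservation laws are the identity $\Pi_\fc f_\fc\equiv0$.

To prove positivity, let $\phi=m_\fc+f_\fc=F_\fc/m_\fc$, with positive and negative parts $\phi_\pm$. By \eqref{pert},
\[
\big(\partial_t+\hat p\cdot\nabla_x+\Gamma_\fc^-(1,\phi)\big)\phi=\Gamma_\fc^+(\phi,\phi)\ge-2\Gamma_\fc^+(\phi_+,\phi_-).
\]
For small $\varepsilon_0$ we have $\Gamma_\fc^-(1,\phi)\ge(1-C\varepsilon_0)\nu_\fc\ge0$. Since $\phi(0)\ge0$, Lemma \ref{gain} gives $\|\phi_-(t)\|_\beta\lesssim\int_0^t\|\phi_-(s)\|_\beta\,ds$. Thus $\phi_-=0$. Uniqueness follows from Lemma \ref{local} with $\ell=\beta-1$, $f_1=f_\fc$ and $r=0$. \qed

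\section{Global-in-time Newtonian limit in $L^1_pL^\infty_x$}\label{s4}

In this section the hypotheses of Theorem \ref{thm2} are in force. Lemma \ref{max} gives
\[
\|F_\fc(t)-F(t)\|_*\lesssim\fc^{-2}+e^{-\sigma t}.
\]
Since $\alpha_0<1<\beta_0$, this proves the second and third bounds of the theorem. It also proves the first for bounded $\fc$. So let $\fc$ be large, and define $T$, $R$ and $M$ by
\[
T=(\log\fc)^{\alpha_0},\qquad E(R)=16\log\fc,\qquad M(p)=e^{-E(p)/4},
\]
where $E$ is the kinetic energy for this $\fc$. By \eqref{shell}, $R\cong(\log\fc)^{1/2}$. Therefore
\begin{equation}\label{RT}
RT=o(\log\fc),\qquad\int_{|p|>R}\jp pM(p)\,dp\lesssim e^{-E(R)/8}=\fc^{-2}.
\end{equation}
Powers of $R$ and $T$ will be absorbed into factors $e^{CRT}$. By Lemma \ref{max} and $E\le|p|^2/2$, the functions $F_\fc$ and $\tau_{(y,h)}F$, $|h|\le1$, are bounded in absolute value by $CM$.

If $|G|,|H|\lesssim M$ and $Q$ is either $Q_\fc$ or $Q_\infty$, then \eqref{sym}, the bound $v_\fc\le v_\infty\le\jp p\jp q$ and \eqref{RT} give
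\begin{equation}\label{Qlip}
\|Q(G,G)-Q(H,H)\|_*\lesssim\|\jp p(G-H)\|_*\lesssim R\|G-H\|_*+\fc^{-2}.
\end{equation}

By \eqref{k3} we can fix $C_2\ge1$ such that $\epsilon:=C_2TR^3\fc^{-2}$ satisfies
\begin{equation}\label{eps}
T|p-\hat p|+|p'-\bar p'|+|q'-\bar q'|\le\epsilon\qquad\text{for }|p|,|q|\le R.
\end{equation}
For large $\fc$ we have $\fc^{-2}\le\epsilon\le\frac12$.

\subsection{Continuity of the Newtonian solution}

The displacements in \eqref{eps} depend on $(p,q,\omega)$, whereas the hypothesis on $F_0$ concerns fixed translations. We pass from one to the other by a pointwise inequality of the type used by Haj{\l}asz \cite{Hajlasz}.

\begin{Lemma}\label{haj}
For each $t\in[0,T]$ there is a function $D=D_t(p)$, with $0\le D\lesssim M$ and $\int\jp pD\,dp\lesssim\fc^{-2}e^{CRT}$, such that
\[
\|F(t,\cdot+y,a)-F(t,\cdot,b)\|_{L^\infty_x}\lesssim D(a)+D(b)\qquad\text{whenever }|y|+|a-b|\le\epsilon.
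\]
\end{Lemma}

\begin{proof}
For $z=(y,h)$ with $|h|\le1$, the function $F^z(t,x,p)=F(t,x+y+th,p+h)$ solves the Newtonian equation, by Galilean invariance. The hypothesis and the triangle inequality give $\|F^z(0)-F_0\|_*\lesssim|z|$. By \eqref{Qlip} and Gr\"onwall's inequality,
\[
\|F^z(t)-F(t)\|_*\lesssim(|z|+\fc^{-2})e^{CRt}.
\]
Since $\tau_{(y,h)}F(t)=F^{(y-th,h)}(t)$, we get $\|\tau_zF(t)-F(t)\|_*\lesssim\fc^{-2}e^{CRT}$ for $|z|\le2\epsilon$. Define
\[
\Delta(z,p)=\|(\tau_zF-F)(t,\cdot,p)\|_{L^\infty_x},\qquad D(p)=\epsilon^{-6}\int_{|z|\le2\epsilon}\Delta(z,p)\,dz.
\]
Then $D\lesssim M$ and $\int D\,dp\lesssim\fc^{-2}e^{CRT}$. The bound with weight $\jp p$ follows from \eqref{RT}. With $z_0=(y,a-b)$, the triangle inequality gives, for every $z$,
\[
\|F(t,\cdot+y,a)-F(t,\cdot,b)\|_{L^\infty_x}\le\Delta(z-z_0,a)+\Delta(z,b).
\]
Now average over $|z|\le\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

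\noindent{\it Step 1. Comparison of the collision terms.} Let $0\le s\le t\le T$, $G=F(s)$, $D=D_s$ and $y=y(p)=(t-s)(p-\hat p)$. We claim that
\begin{equation}\label{cons1}
\int_{\R^3}\|Q_\fc(G,G)(\cdot+y,p)-Q_\infty(G,G)(\cdot,p)\|_{L^\infty_x}\,dp\lesssim\fc^{-2}e^{CRT}.
\end{equation}
We have $|G|\lesssim e^{-|p|^2/4}\le M$. By conservation of the relativistic and the Newtonian energy, each product of two values of $G$ in these integrals is $O(M(p)M(q))$. By \eqref{k3} and \eqref{RT}, at a cost $O(\fc^{-2})$ we may therefore replace $v_\infty$ by $v_\fc$ and restrict the integrals to $|p|,|q|\le R$.

On this region we use \eqref{eps} and Lemma \ref{haj}. Note that $|G|\lesssim e^{-|p|}$, and that $e^{-|p|}$ changes by a bounded factor under displacements of size $\epsilon$. With $W(p,q)=D(p)e^{-|q|}+e^{-|p|}D(q)$, we obtain
\begin{align*}
\|G(\cdot+y,p')G(\cdot+y,q')-G(\cdot,\bar p')G(\cdot,\bar q')\|_{L^\infty_x}&\lesssim W(p',q')+W(\bar p',\bar q'),\\
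\|G(\cdot+y,p)G(\cdot+y,q)-G(\cdot,p)G(\cdot,q)\|_{L^\infty_x}&\lesssim W(p,q).
\end{align*}
Integrate against $v_\fc\,d\omega\,dq\,dp$. For $W(p',q')$ use \eqref{sym}. For $W(\bar p',\bar q')$ use $v_\fc\le v_\infty$ and then \eqref{sym} at $\fc=\infty$. Each of the three integrals is at most
\[
4\pi\iint v_\infty W(p,q)\,dq\,dp\lesssim\int\jp pD(p)\,dp.
\]
This proves \eqref{cons1}.

\smallskip
\noindent{\it Step 2. Comparison of the solutions.} Subtracting the mild equations gives
\begin{align*}
(F_\fc-F)(t,x,p)&=F_{0,\fc}(x-t\hat p,p)-F_0(x-tp,p)\\
&\quad+\int_0^tQ_\fc(F_\fc,F_\fc)(s,x-(t-s)\hat p,p)\,ds\\
&\quad-\int_0^tQ_\infty(F,F)(s,x-(t-s)p,p)\,ds.
\end{align*}
The first line has norm at most $A\fc^{-k}+C\fc^{-2}e^{CRT}$, by Lemma \ref{haj} at time zero for $|p|\le R$ and by \eqref{RT} for $|p|>R$. In the integrals, add and subtract $Q_\fc(F,F)(s,x-(t-s)\hat p,p)$ and apply \eqref{Qlip} and \eqref{cons1}. Since $k\le2$,
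\[
\|(F_\fc-F)(t)\|_*\lesssim\fc^{-k}e^{CRT}+R\int_0^t\|(F_\fc-F)(s)\|_*\,ds,\qquad t\le T.
\]
Gr\"onwall's inequality gives $\|(F_\fc-F)(t)\|_*\lesssim\fc^{-k}e^{CRT}$ with a larger $C$. By \eqref{RT} this is at most $C_\delta\fc^{-k+\delta}$. \qed

\section{Global-in-time Newtonian limit in $L^\infty_{x,p}$}\label{s5}

We first extend Lemma \ref{local} to all times for decaying solutions.

\begin{Lemma}\label{stab}
Let $\ell>2$, $\fc\in[\fc_0(\ell),\infty]$ and $0<\lambda\le\min\{\lambda_0(\ell),\sigma\}$. Let $f_1,f_2,r,d$ be as in Lemma \ref{local}, with $\|f_i(t)\|_{\ell+1}\le Ae^{-\sigma t}$ for all $t\ge0$. Then
\[
\tn d_{\ell,\lambda}\le C\big(\|d(0)\|_\ell+\tn r_{\ell,\lambda}\big),\qquad C=C(\ell,\lambda,A,\sigma).
\]
\end{Lemma}

\begin{proof}
The difference solves
\[
(\partial_t+\hat p\cdot\nabla_x+L_\fc)d=\Gamma_\fc(d,f_1)+\Gamma_\fc(f_2,d)-r.
\]
By hypothesis $\tn d_{\ell,\lambda}<\infty$, and in particular $\Pi_\fc d(t)\to0$. For $T>0$, apply \eqref{linest} and \eqref{KG} to $d_T=d(T+\cdot)$:
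\[
\tn{d_T}_{\ell,\lambda}\le C_\lambda\big(\|d(T)\|_\ell+Ae^{-\sigma T}\tn{d_T}_{\ell,\lambda}+\tn r_{\ell,\lambda}\big).
\]
Fix $T$ with $C_\lambda Ae^{-\sigma T}\le\frac12$ and absorb the middle term. Lemma \ref{local} bounds $d$ on $[0,T]$.
\end{proof}

\begin{Lemma}\label{reg}
Under the hypotheses of Theorem \ref{thm3}, there is $\lambda_1\in(0,\sigma]$ such that the Newtonian solution satisfies
\[
\|\nabla_xf(t)\|_{\beta-2}+\|\nabla_pf(t)\|_{\beta-2}\lesssim e^{-\lambda_1t}.
\]
\end{Lemma}

\begin{proof}
For $z=(y,h)$ with $|z|\le1$, let $f^z(t,x,p)=f(t,x+y+th,p+h)$. The Newtonian collision rule commutes with translations in momentum, so
\[
(\partial_t+p\cdot\nabla_x)f^z=N_\infty(m_\infty(\cdot+h);f^z)=N_\infty(m_\infty;f^z)+r.
\]
Here $\|f^z(t)\|_\beta\lesssim e^{-\sigma t}$, and $\|r(t)\|_{\beta-1}\lesssim|h|e^{-\sigma t}$ by \eqref{Nm}. Also $\|f^z(0)-f_0\|_{\beta-2}\lesssim|z|$. Apply Lemma \ref{stab} to $f_1=f$ and $f_2=f^z$, with $\fc=\infty$, $\ell=\beta-2$ and $\lambda=2\lambda_1:=\min\{\lambda_0(\beta-2),\sigma\}$. It gives
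\[
\|f^z(t)-f(t)\|_{\beta-2}\lesssim|z|e^{-2\lambda_1t}.
\]
Divide by $|z|$ and let $z\to0$. The weak derivatives $\nabla_xf$ and $(t\nabla_x+\nabla_p)f$ are then $O(e^{-2\lambda_1t})$ in $X_{\beta-2}$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{cons2}
Let $\ell\ge4$ and $[f]_\ell=\|f\|_\ell+\|\nabla_pf\|_\ell$. Then
\[
\|B_\fc(m_\infty;f_1,f_2)-B_\infty(m_\infty;f_1,f_2)\|_{\ell-4}\lesssim\fc^{-2}[f_1]_\ell[f_2]_\ell.
\]
\end{Lemma}

\begin{proof}
Normalize $[f_1]_\ell=[f_2]_\ell=1$ and fix $x$. The function $H(\xi)=f_1(p)f_2(q)$ of $\xi=(p,q)\in\R^6$ satisfies $|H|+|\nabla H|\lesssim\jp\xi^{-\ell}$. Hence
\[
|H(\xi)-H(\bar\xi)|\lesssim|\xi-\bar\xi|\big(\jp\xi^{-\ell}+\jp{\bar\xi}^{-\ell}\big),
\]
by the gradient bound if $|\xi-\bar\xi|\le1$ and by the bound on $H$ otherwise. By \eqref{k1}, the vectors $(p,q)$, $(p',q')$ and $(\bar p',\bar q')$ all have length at least $|p|/\sqrt2$. By \eqref{k3}, the difference in the lemma is therefore bounded pointwise by
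\begin{align*}
&\iint m_\infty(q)\Big\{|v_\fc-v_\infty|\,|H(p',q')-H(p,q)|+v_\infty|H(p',q')-H(\bar p',\bar q')|\Big\}d\omega\,dq\\
&\qquad\lesssim\fc^{-2}\jp p^{-\ell}\int m_\infty(q)(1+|p|+|q|)^4dq\lesssim\fc^{-2}\jp p^{4-\ell}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\ell=\beta-6>2$ and $\lambda=\min\{\lambda_0(\ell),\lambda_1\}$. For $\fc<\fc_0(\ell)$ the conclusion follows from the assumed decay. Let $\fc\ge\fc_0(\ell)$. The Newtonian solution satisfies
\[
(\partial_t+\hat p\cdot\nabla_x)f=N_\fc(m_\fc;f)+r,
\]
where
\[
r=(\hat p-p)\cdot\nabla_xf+\big[N_\infty(m_\infty;f)-N_\fc(m_\infty;f)\big]+\big[N_\fc(m_\infty;f)-N_\fc(m_\fc;f)\big].
\]
For fixed $p$ this is a transport equation with constant velocity and, by Lemma \ref{reg}, a bounded right side. It holds in distributions, and hence in the mild sense.

We bound the three terms of $r$ by \eqref{k3}, by Lemma \ref{cons2} with weight $\beta-2$, and by \eqref{Nm} with Lemma \ref{max}, respectively. Together with Lemma \ref{reg} this gives
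\[
\|r(t)\|_{\beta-6}\lesssim\fc^{-2}e^{-\lambda_1t}.
\]
Lemma \ref{stab} with $f_1=f_\fc$ and $f_2=f$ now yields
\[
\tn{f_\fc-f}_{\beta-6,\lambda}\lesssim\|f_{0,\fc}-f_0\|_{\beta-6}+\fc^{-2}.\qedhere
\]
\end{proof}

\end{document}
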